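\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1. #2.}\enspace}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\db}{\bar\partial}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Morse inequalities without tensor powers]{Morse inequalities without tensor powers and the growth exponents of nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

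\begin{abstract}
Let $E$ be a holomorphic vector bundle on a compact K\"ahler manifold $X$ of dimension $n$. We show that there is a K\"ahler class $\omega$ such that
\[
h^q(X,E\otimes P)\le C_n\rk E\;(\alpha+\omega)^{n-q}\cdot(\beta+\omega)^q
\]
for every line bundle $P$ and all nef classes $\alpha,\beta$ with $c_1(P)=\alpha-\beta$. Up to the dimensional constant, this is the numerical form of Demailly's weak Morse inequality, with no tensor powers and no remainder. It extends to coherent sheaves on manifolds in Fujiki's class, and the case $\beta=0$ contains the recent answer to Demailly's question on nef line bundles. For a nef line bundle $L$ on such a manifold we then prove that $h^q(X,\F\otimes L^p)=O(p^{e})$, where $e$ is the largest numerical dimension $\nu(L|_V)$ among the subvarieties $V\subset\Supp\F$ with $\dim V-\nu(L|_V)\ge q$. On projective manifolds this exponent is optimal for every $L$ and every $q$.
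\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. We write $h^q(X,\F)$ for the dimension of the $q$-th cohomology group of a coherent analytic sheaf $\F$. A real Bott--Chern class of type $(1,1)$ is \emph{nef} if it has smooth representatives with arbitrarily small negative part. When $X$ is K\"ahler, the Chern class of any holomorphic line bundle $L$ is a difference $\alpha-\beta$ of nef classes. For a fixed vector bundle $E$, Demailly's holomorphic Morse inequalities \cite{Dem85} then give
\begin{equation}\label{eq:classical}
h^q(X,E\otimes L^p)\le \rk E\,\frac{p^n}{q!\,(n-q)!}\,\alpha^{n-q}\cdot\beta^q+o(p^n).
\end{equation}
This numerical form goes back to Siu, Trapani, Angelini and Demailly \cite{Siu93,Tra95,Ang96,Dem96}.

The remainder in \eqref{eq:classical} limits its use in two ways. It depends on $L$, so the inequality says nothing about any one line bundle. And when the intersection number vanishes, the order of growth is hidden in the remainder. Fujita's estimate for nef line bundles \cite{Fujita83}, Berndtsson's estimate for semipositive ones \cite{Ber02}, and the conjecture of Ma, Marinescu and Zelditch on degenerate curvature \cite{MMZ15} all concern this situation. Is there a Morse inequality that holds for all line bundles at once, with no remainder?

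Our first theorem says that there is. It suffices to enlarge both nef classes by one fixed K\"ahler class.

\begin{maintheorem}\label{thm:A}
For each $n$ there is a constant $C_n$ with the following property. Let $E$ be a holomorphic vector bundle on a compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$, and let $\omega$ be a sufficiently large multiple of $\omega_0$, depending only on $(X,\omega_0,E)$. Then
\begin{equation}\label{eq:A}
h^q(X,E\otimes P)\le C_n\rk E\int_X(\alpha+\omega)^{n-q}(\beta+\omega)^q\qquad(0\le q\le n)
\end{equation}
for every holomorphic line bundle $P$ and all nef classes $\alpha,\beta$ with $c_1(P)=\alpha-\beta$.
\end{maintheorem}

The classes $\alpha,\beta$ may be irrational and arbitrarily large, and they may approach the boundary of the nef cone in any manner. Taking $P=L^p$ recovers \eqref{eq:classical} up to a dimensional factor. Liu, Ma, Marinescu and Wang \cite{LMMW26} have extended the asymptotic Morse inequalities to sequences of line bundles, and the transcendental Morse inequalities of \cite{Tos26,LMMQ26} bound volumes of classes. Theorem~\ref{thm:A} bounds individual cohomology groups.

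There is also a version for coherent sheaves on manifolds in Fujiki's class $\mathcal C$, that is, manifolds bimeromorphic to compact K\"ahler manifolds. Fix a norm on $H^*(X,\mathbb R)$.

\begin{maintheorem}\label{thm:B}
Let $X\in\mathcal C$, and let $\F$ be a nonzero coherent sheaf on $X$ with $\dim\Supp\F=d$. There is a constant $C$ such that
\begin{equation}\label{eq:B}
h^q(X,\F\otimes P)\le C\sum_{i=0}^{d-q}\sum_{j=0}^{q}\|\alpha^i\beta^j\|\qquad(0\le q\le d)
\end{equation}
for every line bundle $P$ and all nef classes $\alpha,\beta$ with $c_1(P)=\alpha-\beta$.
\end{maintheorem}

No term of the sum can be omitted (Example~\ref{ex:terms}). Let $\nu(\alpha)=\max\{k:\alpha^k\ne0\}$ be the numerical dimension. If $c_1(L)=\alpha-\beta$, then \eqref{eq:B} gives $h^q(X,\F\otimes L^p)=O(p^e)$ with
\begin{equation}\label{eq:difference}
e=\min\bigl\{\nu(\alpha+\beta),\ \min\{\nu(\alpha),d-q\}+\min\{\nu(\beta),q\}\bigr\}.
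\end{equation}
The bound $\nu(\alpha+\beta)$ is a numerical counterpart of the conjecture in \cite{MMZ15}. That conjecture predicts the exponent $r$ for curvature of rank at most $r$, and Qin proved the exponent $r+\varepsilon$ \cite{Qin26}. The second bound in \eqref{eq:difference} extends the estimates of Fujita and Berndtsson to line bundles of indefinite sign.

For nef $L$ we may take $\beta=0$ and obtain
\begin{equation}\label{eq:fujita}
h^q(X,\F\otimes L^p)=O\bigl(p^{\min\{\nu(L),\,d-q\}}\bigr).
\end{equation}
On projective varieties this is Fujita's theorem \cite{Fujita83}. Demailly \cite{Dem96} asked whether the bound $O(p^{n-q})$ requires projectivity. Qin \cite{Qin26} proved \eqref{eq:fujita} in class $\mathcal C$. Chen, Shao, Wang and Zhou \cite{CSWZ26} also answered the question on K\"ahler manifolds, and treated multiplier ideals of arbitrary semipositive singular metrics.

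Is the exponent in \eqref{eq:fujita} the true one? For an analytic subset $S\subset X$, put
\[
e_q(L,S)=\max\bigl\{\nu(L|_V): V\subset S\text{ irreducible analytic},\ \dim V-\nu(L|_V)\ge q\bigr\},
\]
with the value $-\infty$ if there is no such $V$.

\begin{maintheorem}\label{thm:C}
Let $L$ be a nef line bundle on $X\in\mathcal C$, let $S\subset X$ be analytic, and let $q\ge0$.
\begin{enumerate}
\item Every coherent sheaf $\F$ supported in $S$ satisfies
\[
h^q(X,\F\otimes L^p)=O\bigl(p^{e_q(L,S)}\bigr).
\]
If $e_q(L,S)=-\infty$, this means that the group vanishes for large $p$.
\item If $X$ is projective and $e_q(L,S)\ge0$, then some coherent sheaf $\F$ supported in $S$ satisfies $h^q(X,\F\otimes L^p)\ge c\,p^{e_q(L,S)}$ for some $c>0$ and all large $p$.
\end{enumerate}
\end{maintheorem}

On a projective manifold, the optimal exponent in each degree is therefore given by intersection numbers. For $S=X$ it equals Fujita's exponent when $q\le n-\nu(L)$, and it is strictly smaller for all other $q\le n$. If $L$ is semiample, $e_q(L,X)$ is the dimension of the locus over which the associated morphism has fibers of dimension at least $q$. The upper bound then follows from the Leray spectral sequence, as in \cite{Som78}. K\"uronya \cite{Kur13} proved related vanishing theorems for big line bundles. For general nef $L$, we have not found Theorem~\ref{thm:C} in the literature, even in the projective case.

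Some hypothesis on $X$ is needed. The standard Hopf manifold of dimension $n\ge2$ has $H^2(X,\mathbb R)=0$, but the pullback $L$ of $\OO_{\mathbb P^{n-1}}(1)$ is nef and $h^0(X,L^p)$ has order $p^{n-1}$. We do not decide whether the bound $O(p^{n-q})$ for nef line bundles holds outside class $\mathcal C$. Our proof uses the invariance of Monge--Amp\`ere masses, and these can be unbounded there \cite{XZ26}. Nor do we treat the conjecture of \cite{MMZ15} under its original pointwise hypothesis.

\subsection*{Outline of the proofs}

Theorem~\ref{thm:A} reduces to the estimate
\begin{equation}\label{eq:intro-t}
h^q(X,E\otimes P)\le C_n\rk E\;t^{-q}\int_X\bigl(\alpha+\omega+t(\beta+\omega)\bigr)^n\qquad(t\ge1).
\end{equation}
Serre duality gives the same estimate for $t\le1$. By the Khovanskii--Teissier inequalities, there is then a value of $t$ for which the term \eqref{eq:A} dominates the right-hand side.

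For $\beta=0$, the idea of combining Berndtsson's local mass estimate with a twist of size $t$ is due to Qin \cite[\S10]{Qin26}. For general $\beta$, the harmonic theory must use a metric as large as $\beta$, and no bounds on its curvature or injectivity radius are available. We patch together the Bergman metrics of local potentials of $\beta$. The resulting Hermitian metric has bounded torsion, and near each point it is close to a metric induced by a holomorphic map into a product of projective Hilbert spaces. This suffices for the local mass estimate on extrinsic balls (Proposition~\ref{prop:mass}).

We have no overlap bound for extrinsic balls, so we do not cut the forms into pieces. We multiply them by a tensor power of the embedding and estimate the Hilbert--Schmidt norm of the resulting kernel. The dimension of the ambient space does not enter this estimate. The count then reduces to traces of local Bergman kernels, which are bounded by intersection numbers (Lemma~\ref{lem:trace}).

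For Theorem~\ref{thm:C}, suppose $q>n-\nu(L)$. Yau's theorem and a minimax argument give a positive current in $2\pi k\,c_1(L)+\omega$ whose trace on every $q$-plane is at least $ck^{1/q}$. For large $k$, twisting by its multiplier ideal kills $H^q$ for all $p\ge k$. This ideal does not depend on $p$, so we can pass to a smaller support and use induction. The lower bound follows by comparing Theorem~\ref{thm:B} with the Riemann--Roch polynomial.

\section{Preliminaries}

\subsection{Notation and conventions}

Manifolds are connected, and $dd^c=i\partial\db$. We write $\Theta_W$ for $i$ times the Chern curvature of a Hermitian holomorphic bundle $W$. Thus a line bundle with local weight $\phi$ has curvature $dd^c\phi$, which represents $2\pi c_1$. For a Hermitian form $\kappa=i\sum e_j\wedge\bar e_j$, the forms $e_I\wedge\bar e_J$ are orthonormal. We put $\kappa_j=\kappa^j/j!$ and $dV_\kappa=\kappa_n$. Lebesgue measure in a chart is $d\lambda$.

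We use two forms of H\"ormander's estimate \cite{Hor65}, \cite[Ch.~VIII, \S6]{Dem12}. Let $U\subset\C^n$ be a ball, let $\psi$ be plurisubharmonic near $\overline U$, and let $f$ be a $\db$-closed $(0,q)$-form with $q\ge1$. If $q=1$, $\psi$ is smooth and $dd^c\psi\ge\sigma>0$, then $\db u=f$ has a solution with
\begin{equation}\label{eq:H1}
\int_U|u|^2e^{-\psi}d\lambda\le\int_U|f|_\sigma^2e^{-\psi}d\lambda .
\end{equation}
If the Euclidean trace of $dd^c\psi$ on each constant complex $q$-plane is at least $a>0$, there is a solution with
\begin{equation}\label{eq:H2}
\int_U|u|^2e^{-\psi}d\lambda\le a^{-1}\int_U|f|^2e^{-\psi}d\lambda .
\end{equation}
In \eqref{eq:H2} the weight may be singular, since the hypothesis is preserved by convolution.

Let $L$ be nef on $X\in\mathcal C$. Every irreducible analytic subset $V\subset X$ admits a bimeromorphic holomorphic map $f:Y\to V$ from a compact K\"ahler manifold \cite{Fujiki78,Var89}. We define $\nu(L|_V)=\nu(f^*c_1(L))$. The class $f^*c_1(L)^k$ contains a closed positive current, so it is nonzero exactly when it has positive degree with respect to a K\"ahler form. Surjective maps between compact K\"ahler manifolds induce injections on real cohomology. It follows that $\nu(L|_V)$ is independent of $f$, and that $\nu(L|_{V'})\le\nu(L|_V)$ for $V'\subset V$.

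\subsection{Reduction to vector bundles}

\begin{lemma}[{\cite[Lemma~2.1]{Qin26}}]\label{lem:qin}
Let $X\in\mathcal C$, let $\F$ be coherent with $\dim\Supp\F=d$, and let $0\le q\le d$. There are finitely many compact K\"ahler manifolds $Y_l$, maps $f_l:Y_l\to X$ bimeromorphic onto irreducible analytic subsets of $\Supp\F$, vector bundles $V_l$ on $Y_l$, and integers $0\le q_l\le q$ with $0\le\dim Y_l-q_l\le d-q$, such that every line bundle $P$ satisfies
\[
h^q(X,\F\otimes P)\le\sum_lh^{q_l}(Y_l,V_l\otimes f_l^*P).
\]
\end{lemma}

The lemma is stated in \cite{Qin26} for $P=L^p$, but the construction does not involve $L$. We recall it. The sheaf $\F$ has a finite filtration in which each quotient either has support of dimension less than $d$, or is a torsion-free sheaf $F$ on an irreducible component $Z$ of dimension $d$. For such $F$, choose a bimeromorphic map $g:Y\to Z$ with $Y$ a K\"ahler manifold and $V=g^*F/\mathrm{torsion}$ locally free \cite{Ros68}. The support of $g_*V/F$ has dimension at most $d-1$, and that of $R^bg_*V$ has dimension at most $d-b-1$ for $b>0$. One concludes by the Leray spectral sequence and induction on $d$.

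This procedure lowers the cohomological degree. For Theorem~\ref{thm:C} we need a model that keeps it fixed.

\begin{lemma}\label{lem:model}
Let $F$ be a torsion-free coherent sheaf on an irreducible analytic subset $Z$ of $X\in\mathcal C$. There are a bimeromorphic holomorphic map $g:Y\to Z$ from a compact K\"ahler manifold and a vector bundle $V$ on $Y$ such that $R^bg_*V=0$ for $b>0$, and $g_*V$ is a subsheaf of $F$ that equals $F$ outside a proper analytic subset.
\end{lemma}

\begin{proof}
Start with a K\"ahler model $Y_0\to Z$ as above. By Hironaka's Chow lemma \cite{Hir75} and resolution of singularities, it is dominated by a finite composition of blow-ups $g:Y\to Z$ with $Y$ smooth. Since $Z$ is compact, $g$ is the blow-up of a single nonzero coherent ideal $\mathcal I$, and $\OO_Y(1)=\mathcal I\OO_Y$ is $g$-ample. The map $Y\to Y_0$ is therefore projective, so $Y$ is K\"ahler. The sheaf $V_0=g^*F/\mathrm{torsion}$ is locally free. We have $F\subset g_*V_0$, and the quotient is supported on the zero set of $\mathcal I$.

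By relative Serre vanishing \cite{GR58}, $R^bg_*V_0(k)=0$ for $b>0$ and large $k$. Local generators of $\mathcal I$ give a surjection $\OO_Y^s\to\OO_Y(1)$. Applying the vanishing theorem to its kernel tensored with $V_0$, we find $g_*V_0(k+1)=\mathcal I\,g_*V_0(k)$ for $k\ge k_0$. Thus $g_*V_0(k)\subset\mathcal I^{k-k_0}g_*V_0$, which lies in $F$ for large $k$ by the Nullstellensatz. Take $V=V_0(k)$.
\end{proof}

\section{Bergman kernels on a fixed cover}\label{sec:bergman}

In this section, in Section~\ref{sec:harmonic} and in Proposition~\ref{prop:count}, the letters $C$ and $c$ denote positive constants that depend only on $n\ge1$.

\subsection{The cover}\label{sec:cover}

Fix a compact K\"ahler manifold $(X,\omega_0)$ and a Hermitian holomorphic bundle $G$ of rank $r$. Let $\omega$ be a large multiple of $\omega_0$. Then $\Theta_G+\omega\otimes\mathrm{id}$ is Nakano semipositive. After rescaling coordinates, every point is the center of a holomorphic chart $\{|z|<1000\}$ with two properties. First, $\omega$ has a potential as close as we wish to $|z|^2$ in $C^2$. We may thus assume that lengths and volumes are within ten percent of their Euclidean values. Second, $G$ has a holomorphic frame in which its metric is within a factor of two of the standard one. Let $d(x,y)$ be the distance of $\omega$.

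Choose a maximal set of points at mutual distance at least $1/2$, and let $B_i(s)$ be the ball of radius $s$ in the chart centered at the $i$-th point. The balls $B_i(1)$ cover $X$, and each $B_i(100)$ meets at most $C$ of the balls $B_j(100)$. Choose smooth functions $\chi_i\ge0$ supported in $B_i(2)$ with
\[
\sum_i\chi_i^2=1,\qquad|d\chi_i|_\omega+|dd^c\chi_i|_\omega\le C.
\]

\subsection{Local Bergman metrics}

Let $\theta$ be a smooth closed semipositive $(1,1)$-form on $X$, with potential $\psi_i$ on the $i$-th chart. An orthonormal basis of the holomorphic functions in $L^2(B_i(100),e^{-\psi_i}d\lambda)$ defines a holomorphic map $g_i:B_i(100)\to\ell^2\setminus\{0\}$. Put
\[
K_i=|g_i|^2,\qquad u_i=\log K_i-\psi_i,\qquad\sigma_i=dd^c\log K_i=\theta+dd^cu_i,
\]
\[
\rho_i(x,y)=1-\frac{|\langle g_i(x),g_i(y)\rangle|^2}{K_i(x)K_i(y)} .
\]
The objects $u_i,\sigma_i,\rho_i$ do not depend on the choice of potential. Part (1) of the next lemma is the usual localization principle, compare \cite{DFH84}. What matters here is that the constants do not depend on $\theta$.

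\begin{lemma}\label{lem:local}
The following estimates hold.
\begin{enumerate}
\item On $B_i(50)\cap B_j(50)$ we have $|u_i-u_j|\le C$ and $\sigma_i\le C\sigma_j$. If $B_i(100)$ is replaced by $B_i(6)$ in the definition of $u_i$, then $u_i$ changes by at most $C$ on $B_i(5)$.
\item On $B_i(100)$ we have $\sigma_i\ge c\,\omega$ and $\rho_i(x,y)\ge c\,d(x,y)^2$.
\item For fixed $x$, the function $\rho=\rho_i(x,\cdot)$ satisfies
\[
i\partial\rho\wedge\db\rho\le\rho\,\sigma_i,\qquad dd^c\rho\ge(1-2\rho)\sigma_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With suprema over holomorphic $f$ of norm at most one, we have $K_i(x)=\sup|f(x)|^2$ and
\[
K_i(x)\,|\xi|_{\sigma_i}^2=\sup_{f(x)=0}|df_x(\xi)|^2,\qquad K_i(y)\,\rho_i(x,y)=\sup_{f(x)=0}|f(y)|^2 .
\]

(1) Let $f$ be holomorphic on a coordinate ball $D$ of radius $1/2$ about $x$. Cut it off inside $D$, and correct it by \eqref{eq:H2} with the weight $\psi_i+(n+1)\log|z-z(x)|^2+|z|^2$. This gives a holomorphic function on the large ball with the same $1$-jet at $x$ and with norm at most $C\|f\|_D$. Hence the first two suprema are comparable to the corresponding suprema for $D$. The same is true in the $j$-th chart. On $D$, the two Lebesgue measures are comparable and the potentials differ by the real part of a holomorphic function. This proves (1).

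(2) Multiply an extremal function for $K_i(x)$ or $K_i(y)$ by an affine function that vanishes at $x$ and has modulus at most one on $B_i(100)$. Use the product as a competitor in the second or third supremum.

(3) After a unitary transformation and division by the first coordinate, we may assume that $g_i=(1,g')$ with $g'=0$ at the point considered. There $\sigma_i=|dg'|^2$. For some unit vector $(e_0,e')$ we have
\[
1-\rho=\frac{|e_0+\langle g',e'\rangle|^2}{1+|g'|^2}.
\]
At that point $\rho=|e'|^2$, $|\partial\rho|\le|\langle dg',e'\rangle|$, and $dd^c\rho=|e_0|^2\sigma_i-|\langle dg',e'\rangle|^2$. Both inequalities follow from Cauchy--Schwarz.
\end{proof}

We glue the functions $u_i$ in two ways, following Demailly \cite{Dem92}. Set
\begin{equation}\label{eq:glue}
\kappa=\sum_j\chi_j^2\sigma_j,\qquad u^\pm=\pm\log\sum_j\chi_j^2e^{\pm u_j},\qquad\theta^\pm=\theta+dd^cu^\pm .
\end{equation}
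By Lemma~\ref{lem:local}, $\kappa\ge c\,\omega$ on $X$ and $c\,\kappa\le\sigma_i\le C\kappa$ on $B_i(50)$.

\begin{lemma}\label{lem:glue}
We have $|u^\pm-u_i|\le C$ on $B_i(50)$, and
\[
\theta^+\ge-C\omega,\qquad\theta^-\le C\kappa .
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:local}(1). Put $p_j=\chi_j^2e^{\pm(u_j-u^\pm)}$, so that $\sum p_j=1$ and $p_j\le C\chi_j^2$. At a given point, the terms with $\chi_j=0$ contribute a semipositive form to $\pm dd^cu^\pm$. The convexity of $\log\sum e^{t_j}$ therefore gives
\[
\pm dd^cu^\pm\ge\sum_{\chi_j\ne0}p_j\bigl(\pm dd^cu_j+dd^c\log\chi_j^2\bigr).
\]
Now $\chi_j^2dd^c\log\chi_j^2=2\chi_jdd^c\chi_j-2i\partial\chi_j\wedge\db\chi_j\ge-C\omega$. Hence $\pm\theta^\pm\ge\pm\sum p_j\sigma_j-C\omega$.
\end{proof}

\subsection{The trace of a local Bergman kernel}

Both steps of the next proof are adapted from \cite[\S11]{Qin26}. There the logarithm of the kernel is compared with the original weight, at the cost of a logarithmic factor. Comparing it with a potential of $\theta^+$ gives a bound that is uniform in $\theta$.

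\begin{lemma}\label{lem:trace}
Let $\psi$ be a smooth function on $\overline{B_i(6)}$ that differs by at most $M\ge1$ from a potential of $\theta$. Let $K_\psi$ be the Bergman kernel of $L^2(B_i(6),e^{-\psi}d\lambda)$ on the diagonal. Then
\[
\int_{B_i(1)}K_\psi e^{-\psi}d\lambda\le C\int_{B_i(4)}(\theta^++CM\omega)^n .
\]
\end{lemma}

\begin{proof}
\step{1}{Bound the trace by the volume of a graph}
Let $f=(f_1,\dots,f_N)$ be an initial segment of an orthonormal basis, with $f_1$ constant. Consider the graph of $[f]$ in $B_i(6)\times\mathbb P^{N-1}$, with the product of the Euclidean and Fubini--Study metrics. Take a maximal $1/4$-separated subset of the part of the graph over $B_i(1)$, and let $N'$ be its cardinality.

The balls of radius $1/8$ about its points are disjoint and lie over $B_i(2)$. In a centered affine chart, the metric on such a ball is within a universal factor of the Euclidean one. Lelong's lower bound for the volume of an $n$-dimensional analytic set does not depend on the ambient dimension. It gives
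\[
N'\le C\int_{B_i(2)}\bigl(dd^c(|z|^2+\log|f|^2)\bigr)^n .
\]
On the ball of radius $1/4$ about the point over $x$, the function $\langle f,f(x)\rangle/|f(x)|$ has squared modulus at least $|f|^2/2$. This function has norm one, so $\int_{B_i(1)}|f|^2e^{-\psi}d\lambda\le2N'$. Letting $N\to\infty$, we obtain
\[
\int_{B_i(1)}K_\psi e^{-\psi}d\lambda\le C\int_{B_i(2)}(dd^cv)^n,\qquad v=|z|^2+\log K_\psi .
\]

\step{2}{Compare the masses}
Let $\psi_0$ be the given potential of $\theta$. Then $|\log K_\psi-\log K_{\psi_0}|\le M$. By Lemmas~\ref{lem:local}(1) and~\ref{lem:glue}, $|v-\psi_0-u^+|\le CM$ on $B_i(5)$. For a suitable $C$, the function
\[
v'=\psi_0+u^++CM(|z|^2-9)
\]
is plurisubharmonic, less than $v-1$ on $B_i(2)$, and greater than $v+1$ near $\partial B_i(4)$. Stokes' formula, applied to a regularized maximum of $v$ and $v'$, gives $\int_{B_i(2)}(dd^cv)^n\le\int_{B_i(4)}(dd^cv')^n$.
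\end{proof}

\section{Harmonic forms for the patched Bergman metric}\label{sec:harmonic}

Let $\alpha,\beta$ be smooth closed semipositive $(1,1)$-forms such that $\alpha-\beta$ represents $2\pi c_1(P)$. From now on $g_i,u_i,\sigma_i,\rho_i,\kappa,u^\pm$ are the objects of Section~\ref{sec:bergman} for $\theta=\beta$. Give $P$ a smooth metric with curvature $\alpha-\beta^-$. By Lemma~\ref{lem:glue},
\begin{equation}\label{eq:nakano}
\Theta_{G\otimes P}+C\kappa\otimes\mathrm{id}\quad\text{is Nakano semipositive.}
\end{equation}
The forms $\sigma_j$ are closed, so $d\kappa=\sum d(\chi_j^2)\wedge\sigma_j$ and $dd^c\kappa=\sum dd^c(\chi_j^2)\wedge\sigma_j$. Hence
\begin{equation}\label{eq:torsion}
|d\kappa|_\kappa+|dd^c\kappa|_\kappa\le C .
\end{equation}

\subsection{An extrinsic distance}

For $x\in X$, put $D_x=\{y:d(x,y)<1\}$ and
\[
\rho_x(y)=\sum_{\chi_j(x)\ne0}\chi_j(x)^2\rho_j(x,y)\qquad(y\in D_x).
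\]

\begin{lemma}\label{lem:distance}
On $D_x$ we have $\rho_x\ge c\,d(x,\cdot)^2$ and
\[
dd^c\rho_x\ge(1-C\sqrt{\rho_x})\,\kappa,\qquad i\partial\rho_x\wedge\db\rho_x\le(1+C\sqrt{\rho_x})\,\rho_x\,\kappa .
\]
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:local}(2). Put $\kappa^x=\sum\chi_j(x)^2\sigma_j$. Each index that occurs in $\kappa$ or $\kappa^x$ on $D_x$ satisfies $\sigma_j\le C\kappa$ there, and $|\chi_j^2-\chi_j(x)^2|\le Cd(x,\cdot)$. Thus $\pm(\kappa^x-\kappa)\le C\sqrt{\rho_x}\,\kappa$. Lemma~\ref{lem:local}(3) gives $dd^c\rho_x\ge\kappa^x-C\rho_x\kappa$. With Cauchy--Schwarz it also gives $i\partial\rho_x\wedge\db\rho_x\le\rho_x\kappa^x$. Since $\rho_x\le1$, the lemma follows.
\end{proof}

\subsection{Energy and mass on extrinsic balls}

Let $\mathcal H$ be the space of $G\otimes P$-valued $(n,q)$-forms that are $\db$-harmonic for $\kappa$. Its dimension is $h^q(X,K_X\otimes G\otimes P)$. Each $w\in\mathcal H$ can be written uniquely as $w=v\wedge\kappa_q$ with $v$ of type $(n-q,0)$. The form $v$ is a unimodular constant times $*w$, so $|v|=|w|$. All norms in this subsection refer to $\kappa$.

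\begin{proposition}\label{prop:mass}
For $w\in\mathcal H$, $x\in X$ and $t>0$,
\begin{equation}\label{eq:mass}
\|\db v\|^2\le C\|w\|^2,\qquad\int_{\{\rho_x\le t\}}|w|^2dV_\kappa\le Ct^q\|w\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $q=0$ the form $v=w$ is holomorphic and there is nothing to prove. For $q\ge1$ we follow Berndtsson's argument \cite{Ber02}, which rests on Siu's $\partial\db$-Bochner formula \cite{Siu82}. We keep track of the dependence on the metric.

\step{1}{The Bochner inequality}
Put $k=n-q$ and $T=i^{k^2}\{v,v\}$, where the braces combine the wedge product with the metric of $G\otimes P$. The equation $\db^*w=0$ says that $D'v=0$, where $D'$ is the $(1,0)$-part of the Chern connection. Therefore
\[
dd^cT=i^{k^2}\{\Theta_{G\otimes P}\wedge v,v\}+(-1)^{k+1}i^{k^2+1}\{\db v,\db v\}.
\]
Wedge this with $\kappa_{q-1}$. By \eqref{eq:nakano}, the first term is at least $-C|w|^2dV_\kappa$. The equation $\db w=0$ and \eqref{eq:torsion} give $|\db v\wedge\kappa_q|\le C|w|$. Hence the nonprimitive part of $\db v$ has length at most $C|w|$. The pointwise Hodge--Riemann relations now yield
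\[
dd^cT\wedge\kappa_{q-1}\ge(|\db v|^2-C|w|^2)\,dV_\kappa .
\]
Multiply by a smooth function $f\ge0$ and integrate by parts. Writing $\tau=T\wedge\kappa_{q-1}$ and using \eqref{eq:torsion} again, we get
\begin{equation}\label{eq:bochner}
\int_Xf|\db v|^2dV_\kappa\le\int_Xdd^cf\wedge\tau+C\int_X(f+|df|)\,|w|^2dV_\kappa .
\end{equation}
The choice $f=1$ proves the first estimate.

\step{2}{Monotonicity}
A computation in an orthonormal coframe shows that
\begin{equation}\label{eq:tau}
\kappa\wedge\tau=q|w|^2dV_\kappa,\qquad0\le i\xi\wedge\bar\xi\wedge\tau\le|\xi|^2|w|^2dV_\kappa
\end{equation}
for every $(1,0)$-form $\xi$. Choose $t_0>0$, depending only on $n$, such that $\{\rho_x\le t_0\}$ is compact in $D_x$ and $C\sqrt{t_0}\le1/2$ in Lemma~\ref{lem:distance}. Let $\mu(t)$ be the integral in \eqref{eq:mass}.

For $0<\delta<t<t_0$, choose a smooth convex function $\zeta$ with $\zeta=0$ on $[t,\infty)$, $\zeta'=-1$ on $(-\infty,t-\delta]$, and $\zeta''\le(1+\delta)/\delta$. Apply \eqref{eq:bochner} to $f=\zeta(\rho_x)$. Here $f+|df|\le C\sqrt t$, so Lemma~\ref{lem:distance} and \eqref{eq:tau} give
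\[
q(1-C\sqrt t)\,\mu(t-\delta)\le(1+C\sqrt t)(1+\delta)\,t\,\frac{\mu(t)-\mu(t-\delta)}{\delta}+C\sqrt t\,\mu(t).
\]
Letting $\delta\to0$, we find $t\mu'(t)\ge(q-C\sqrt t)\mu(t)$ for almost every $t<t_0$. Since $\mu$ is nondecreasing, integration gives $\mu(t)\le C(t/t_0)^q\mu(t_0)$. For $t\ge t_0$ the estimate is trivial.
\end{proof}

\section{Counting harmonic forms}

\subsection{The Hilbert--Schmidt estimate}

We keep the notation of Section~\ref{sec:harmonic}.

\begin{proposition}\label{prop:count}
For every real $t\ge1$,
\[
h^q(X,K_X\otimes G\otimes P)\le Cr\,t^{-q}\int_X(\alpha+t\beta+t\omega)^n .
\]
\end{proposition}

\begin{proof}
It suffices to treat integers $t=m\ge m_0$, where $m_0\ge2$ depends only on $n$. Let $w_1,\dots,w_h$ be an orthonormal basis of $\mathcal H$, and write $w_k=v_k\wedge\kappa_q$.

Fix an index $i$, and put $B=B_i(1)$ and $U=B_i(6)$. Let $J$ be the set of $j$ for which $B_j(2)$ meets $U$. Then $i\in J$, $|J|\le C$, and $\overline U\subset B_j(50)$ for $j\in J$. Near $\overline U$ define
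\[
g=\bigotimes_{j\in J}g_j,\qquad\sigma=dd^c\log|g|^2=\sum_{j\in J}\sigma_j .
\]
Thus $\kappa\le\sigma\le C\kappa$ on $U$.

\step{1}{Pass to forms of type $(n,0)$}
Let $\Pi=(\Pi_{ab})$ be the matrix of the orthogonal projection onto $\C g$. Normalize $g=(1,g')$ with $g'=0$ at a given point. At that point
\[
\partial\Pi=\begin{pmatrix}0&0\\dg'&0\end{pmatrix},\qquad
\partial\db\Pi=\begin{pmatrix}-\partial\db|g'|^2&0\\0&dg'\wedge(dg')^*\end{pmatrix}.
\]
Hence
\[
\sum_{a,b}i\partial\Pi_{ab}\wedge\overline{\partial\Pi_{ab}}=\sigma,\qquad\sum_{a,b}|\db\partial\Pi_{ab}|_\sigma^2\le C .
\]
Let $\xi_s$ run through the products $\partial\Pi_{a_1b_1}\wedge\dots\wedge\partial\Pi_{a_qb_q}$. For $q=0$ take the single function $1$. With norms taken for $\kappa$, it follows that
\begin{equation}\label{eq:xi}
\sum_s(|\xi_s|^2+|\db\xi_s|^2)\le C,\qquad\sum_s|v\wedge\xi_s|^2\ge c|v|^2
\end{equation}
for every form $v$ of type $(n-q,0)$.

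Use the fixed frame of $G$, and a holomorphic frame of $P$ with weight $\phi$. Write
\[
v_k\wedge\xi_s=f_{ks}\,dz_1\wedge\dots\wedge dz_n,\qquad f_{ks}:\overline U\to\C^r .
\]
The $L^2$ density of an $(n,0)$-form does not depend on the metric of the base. So \eqref{eq:xi} shows that $\sum_s|f_{ks}|^2e^{-\phi}d\lambda$ is comparable to $|w_k|^2dV_\kappa$, and that
\begin{equation}\label{eq:energy}
\sum_s\int_U|\db f_{ks}|_\sigma^2e^{-\phi}d\lambda\le C\int_U(|v_k|^2+|\db v_k|^2)\,dV_\kappa .
\end{equation}

\step{2}{Twist and project onto holomorphic functions}
Set $\psi=\phi+u^--u_i+m\log|g|^2$. Then
\[
dd^c\psi=\alpha-\sigma_i+m\sigma\ge(m-1)\sigma,
\]
and $|g|^{2m}e^{-\psi}$ is comparable to $e^{-\phi}$ by Lemma~\ref{lem:glue}. Let $g^I$ run through the components of $g^{\otimes m}$, and consider the functions
\[
F_{ksI}=f_{ks}\,g^I\in L^2(U,\C^r,e^{-\psi}d\lambda).
\]
Let $\mathcal P$ be the Bergman projection of this space. The function $F-\mathcal PF$ is the solution of least norm of $\db u=\db F$. By \eqref{eq:H1} and \eqref{eq:energy},
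\begin{equation}\label{eq:project}
\sum_k\int_B|w_k|^2dV_\kappa\le C\sum_{k,s,I}\|1_B\mathcal PF_{ksI}\|^2+\frac Cm\sum_k\int_U(|v_k|^2+|\db v_k|^2)\,dV_\kappa .
\end{equation}
Introduce the positive trace class operators
\[
T_i=\mathcal P1_B\mathcal P,\qquad S_i=\sum_{k,s,I}\langle\,\cdot\,,F_{ksI}\rangle F_{ksI}.
\]
Since $0\le T_i\le1$, we have
\begin{equation}\label{eq:CS}
\sum_{k,s,I}\|1_B\mathcal PF_{ksI}\|^2=\tr(T_iS_i)\le(\tr T_i)^{1/2}\|S_i\|_{\mathrm{HS}} .
\end{equation}

\step{3}{Estimate the Hilbert--Schmidt norm}
The kernel of $S_i$ is
\[
\langle g(x),g(y)\rangle^m\sum_{k,s}f_{ks}(x)\otimes f_{ks}(y)^* .
\]
Let $H(x,y)=\sum_kw_k(x)\otimes w_k(y)^*$ be the kernel of the harmonic projection. By \eqref{eq:xi}, $\sum_s|\xi_s(x)||\xi_s(y)|\le C$. Therefore
\[
\|S_i\|_{\mathrm{HS}}^2\le C\iint_{U\times U}\prod_{j\in J}(1-\rho_j(x,y))^m\,|H(x,y)|^2\,dV_\kappa(y)\,dV_\kappa(x).
\]
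Fix $x\in U$. Every $j$ with $\chi_j(x)\ne0$ belongs to $J$, so the product is at most $e^{-m\rho_x(y)}$ for $y\in D_x$. For $y\notin D_x$ it is at most $e^{-cm}$, by Lemma~\ref{lem:local}(2). For any $w\in\mathcal H$, Proposition~\ref{prop:mass} gives
\[
\int_{D_x}e^{-m\rho_x}|w|^2dV_\kappa\le C\|w\|^2\int_0^\infty me^{-mt}t^q\,dt\le Cm^{-q}\|w\|^2 .
\]
Apply this to the harmonic forms $H(\cdot,x)e$, where $e$ runs through an orthonormal basis of the fiber at $x$. Their squared norms add up to $\sum_k|w_k(x)|^2$. We conclude that
\begin{equation}\label{eq:HS}
\|S_i\|_{\mathrm{HS}}^2\le Cm^{-q}\sum_k\int_U|w_k|^2dV_\kappa .
\end{equation}

Now sum \eqref{eq:project} over $i$. The bounded overlap of the cover, the energy bound in \eqref{eq:mass}, and \eqref{eq:CS}--\eqref{eq:HS} give
\[
h\le C\Bigl(\sum_i\tr T_i\Bigr)^{1/2}(m^{-q}h)^{1/2}+\frac Cm\,h .
\]
If $m_0$ is large enough, it follows that $h\le Cm^{-q}\sum_i\tr T_i$.

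\step{4}{Sum the traces}
Choose $C_0$, depending only on $n$, with $\beta^++C_0\omega\ge0$. For each integer $N\ge1$, the form
\[
\theta_N=\alpha+(mN-1)(\beta^++C_0\omega)
\]
is closed and semipositive on $X$. On $U$, the weight $\psi$ is the sum of a potential of $\alpha$ and $m\sum_{j\in J}\log K_j-\log K_i$. By Lemma~\ref{lem:glue}, each $\log K_j$ is within $C$ of a potential of $\beta^+$. Also $\omega$ has a potential bounded by $C$. Thus $\psi$ is within $Cm$ of a potential of $\theta_N$ for $N=|J|$. Lemma~\ref{lem:trace}, applied with $\theta=\theta_N$, gives
\[
\tr T_i=r\int_BK_\psi e^{-\psi}d\lambda\le Cr\int_{B_i(4)}(\theta_N^++Cm\omega)^n .
\]
The form in the last integral is closed and semipositive on all of $X$, and only boundedly many values of $N$ occur. Bounded overlap and Stokes' formula therefore give
\[
\sum_i\tr T_i\le Cr\int_X(\alpha+m\beta+m\omega)^n .\qedhere
\]
\end{proof}

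\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

We return to the notation of the introduction, in which $\alpha,\beta$ are nef classes.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $n\ge1$. Take $\omega$ large enough that the conditions of Section~\ref{sec:cover} hold for both $G=K_X^{-1}\otimes E$ and $G=E^*$. The classes $a=\alpha+\omega$ and $b=\beta+\omega$ are K\"ahler, and $c_1(P)=a-b$. Apply Proposition~\ref{prop:count} to K\"ahler forms in $2\pi a$ and $2\pi b$. Since $b-\omega$ is nef, we obtain
\begin{equation}\label{eq:all-t}
h^q(X,E\otimes P)\le C_n\rk E\;t^{-q}\int_X(a+tb)^n
\end{equation}
for $t\ge1$. For $0<t\le1$, Serre duality gives
\[
h^q(X,E\otimes P)=h^{n-q}(X,K_X\otimes E^*\otimes P^*),\qquad c_1(P^*)=b-a .
\]
The proposition with parameter $1/t$ bounds this by $C_n\rk E\,t^{n-q}\int_X(b+a/t)^n$, which is again \eqref{eq:all-t}. Thus \eqref{eq:all-t} holds for all $t>0$.

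The positive numbers $s_j=\int_Xa^{n-j}b^j$ form a log-concave sequence, by the Khovanskii--Teissier inequalities \cite[\S5]{Dem93}. Take $t=s_{q-1}/s_q$ if $q\ge1$, and $t=s_0/s_1$ if $q=0$. Then the log-concave sequence $s_jt^j$ takes the same value at $j=q$ and at a neighboring index, so it is maximal at $j=q$. Hence $t^{-q}\int_X(a+tb)^n\le2^ns_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Pullbacks of nef classes are nef. Apply Theorem~\ref{thm:A} to each summand in Lemma~\ref{lem:qin}, with a fixed K\"ahler class $\omega_l$ on $Y_l$. Expanding, we get
\begin{equation}\label{eq:expanded}
h^q(X,\F\otimes P)\le C\sum_l\ \sum_{i\le\dim Y_l-q_l}\ \sum_{j\le q_l}\int_{Y_l}f_l^*(\alpha^i\beta^j)\,\omega_l^{\dim Y_l-i-j}.
\end{equation}
Here $i\le d-q$ and $j\le q$. Each integral is a fixed linear function of the class $\alpha^i\beta^j$.
\end{proof}

\begin{example}\label{ex:terms}
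Let $i\le n-q$ and $j\le q$. Take $X=\mathbb P^i\times\mathbb P^j\times A$, where $A$ is a torus of dimension $n-i-j$. Let $P=\OO(p,-k)$, and let $\alpha$ and $\beta$ be the classes of $\OO(p,0)$ and $\OO(0,k)$. For $p\ge0$ and $k\ge1$, the K\"unneth formula gives
\[
h^q(X,P)=\binom{p+i}{i}\binom{k-1}{j}\binom{n-i-j}{q-j}.
\]
For large $p,k$ this has the order $p^ik^j$ of the right-hand sides of \eqref{eq:A} and \eqref{eq:B}. In \eqref{eq:B}, only the term $\|\alpha^i\beta^j\|$ has that order.
\end{example}

\section{Vanishing after a twist by a fixed ideal}

In this section $(Y,\omega)$ is a compact K\"ahler manifold of dimension $d$, and $L$ is a nef line bundle of numerical dimension $\nu$. We fix $q$ with $d-\nu<q\le d$. Constants may depend on these data and on a fixed vector bundle, but not on the integers $k$ and $p$.

\subsection{A current with large partial traces}

Let $\Gamma_q$ be the convex cone of smooth real $(d-1,d-1)$-forms $\Psi$ such that
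\[
0\le i\xi\wedge\bar\xi\wedge\Psi\le q^{-1}|\xi|_\omega^2\;\omega\wedge\Psi
\]
for all $(1,0)$-covectors $\xi$. It contains $\omega^{d-1}$. The device of prescribing the volume form $\omega\wedge\Psi$ comes from Chiose and Popovici \cite{Chi16,Pop16}. Cao \cite{Cao14} used Yau's theorem to produce large eigenvalues in the range $q>d-\nu$.

\begin{lemma}\label{lem:current}
For each integer $k\ge1$, the class $\gamma=2\pi k\,c_1(L)+[\omega]$ contains a closed positive current $T$ such that
\[
\int_YT\wedge\Psi\ge c\,k^{1/q}\int_Y\omega\wedge\Psi\qquad(\Psi\in\Gamma_q).
\]
\end{lemma}

\begin{proof}
The closed positive currents in $\gamma$ form a weakly compact convex set. The forms $\Psi\in\Gamma_q$ with $\int\omega\wedge\Psi=1$ form a convex set. By the minimax theorem \cite{Fan53}, it suffices to find a current $T$ for each such $\Psi$ separately, with $c$ independent of $\Psi$.

Consider the smooth positive probability measure
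\[
\mu=\tfrac12\,\omega\wedge\Psi+\tfrac12\,\omega^d\Big/\!\int_Y\omega^d .
\]
The class $\gamma$ is K\"ahler, so Yau's theorem \cite{Yau78} gives a K\"ahler form $T\in\gamma$ with $T^d=(\int\gamma^d)\,\mu$. Let $\lambda_1\le\dots\le\lambda_d$ be its eigenvalues with respect to $\omega$. Pointwise, $\lambda_q^{-q}T^d\le\binom dqT^{d-q}\wedge\omega^q$. Hence
\[
\int_Y\lambda_q^{-q}\,\omega\wedge\Psi\le2\binom dq\frac{\int\gamma^{d-q}\omega^q}{\int\gamma^d}\le Ck^{d-q-\nu}\le\frac Ck .
\]
By Jensen's inequality, $\int\lambda_q\,\omega\wedge\Psi\ge c\,k^{1/q}$. The first $q-1$ eigendirections of $T$ account for at most the fraction $(q-1)/q$ of $\omega\wedge\Psi$. Therefore $T\wedge\Psi\ge q^{-1}\lambda_q\,\omega\wedge\Psi$, which proves the lemma.
\end{proof}

\subsection{Gluing local solutions}

\begin{proposition}\label{prop:vanishing}
For every holomorphic vector bundle $V$ on $Y$, there are a nonzero coherent ideal $\mathcal J\subset\OO_Y$ and an integer $k$ such that
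\[
H^q(Y,V\otimes L^p\otimes\mathcal J)=0\qquad(p\ge k).
\]
\end{proposition}

\begin{proof}
\step{1}{Choose the metrics}
Take $T$ from Lemma~\ref{lem:current}, for a value of $k$ to be fixed later. Give $L^k$ a singular metric with curvature $T-\omega$, and let $\mathcal J$ be its multiplier ideal. For $p\ge k$, give the nef bundle $L^{p-k}$ a smooth metric with curvature at least $-\omega$. The product metric on $L^p$ has curvature at least $T-2\omega$, and its multiplier ideal is $\mathcal J$ for every $p$.

Fix a smooth metric on $V$. The ideal $\mathcal J$ is coherent and nonzero, and the $L^2$ Dolbeault complex computes the cohomology of $V\otimes L^p\otimes\mathcal J$ \cite{Nad90}, \cite[\S5]{Dem96}. We must show that every $\db$-closed $L^2$ form $f$ of type $(0,q)$ has an $L^2$ primitive.

\step{2}{Solve locally with small norm}
Fix a finite cover by coordinate balls $U_a$, each relatively compact in a chart on which $V$ and $L$ are trivial. Let $\Lambda$ be a constant complex $q$-plane in such a chart, and let $\zeta\ge0$ be a test function. The identity
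\[
\eta\wedge\Psi=\zeta\,\tr_\omega(\eta|_\Lambda)\,d\lambda\qquad\text{for all $(1,1)$-forms }\eta
\]
defines a form $\Psi\in\Gamma_q$. Lemma~\ref{lem:current} gives $\tr_\omega(T|_\Lambda)\ge c\,k^{1/q}$ in the sense of distributions. Since $T$ is positive, the same bound holds for the Euclidean trace near $\overline U_a$, with a smaller $c$.

Add a fixed multiple of $|z|^2$ to the local weight of $L^p$, so that its $dd^c$ is at least $T$. This changes the norms by a fixed factor. By \eqref{eq:H2}, there are forms $u_a$ on $U_a$ with
\[
\db u_a=f,\qquad\|u_a\|_{U_a}^2\le Ck^{-1/q}\|f\|^2 .
\]

\step{3}{Iterate}
Let $(\chi_a)$ be a fixed partition of unity subordinate to the cover, and put $u=\sum\chi_au_a$. The form
\[
f_1=f-\db u=-\sum_a\db\chi_a\wedge u_a
\]
is $\db$-closed, and $\|u\|^2+\|f_1\|^2\le Ck^{-1/q}\|f\|^2$. Fix $k$ with $Ck^{-1/q}\le1/4$. Repeating the construction with $f_1$ gives a series that converges in $L^2$ to a primitive of $f$.
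\end{proof}

\section{The growth exponent of a nef line bundle}

We first record a consequence of \eqref{eq:expanded}. Let $L$ and $A$ be nef line bundles on $X\in\mathcal C$, and let $\F$ be supported in an irreducible analytic set $Z$. Then $f_l^*c_1(L)^i=0$ for $i>\nu(L|_Z)$, by the monotonicity of the numerical dimension. Taking $\alpha=p\,c_1(L)$ and $\beta=k\,c_1(A)$ gives
\begin{equation}\label{eq:two}
h^q(X,\F\otimes L^p\otimes A^{-k})\le C\,p^{\nu(L|_Z)}k^q\qquad(p,k\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\step{1}{Reduce the upper bound to a torsion-free sheaf}
We use induction on $d=\dim\Supp\F$. The function $h^q$ is subadditive on extensions. By the filtration recalled after Lemma~\ref{lem:qin}, we may assume that $\F$ is a torsion-free sheaf on an irreducible set $Z\subset S$ of dimension $d$.

For $q>d$ the cohomology vanishes. If $q\le d-\nu(L|_Z)$, then $\nu(L|_Z)\le e_q(L,S)$, and the required bound is \eqref{eq:two} with $A$ trivial. These two cases cover $d=0$. It remains to treat $d-\nu(L|_Z)<q\le d$.

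\step{2}{Pass to a smaller support}
Take $g:Y\to Z$ and $V$ from Lemma~\ref{lem:model}, and take $\mathcal J$ from Proposition~\ref{prop:vanishing} for $V$ and $g^*L$. Put
\[
\F'=g_*(V\otimes\mathcal J)\subset g_*V\subset\F .
\]
The quotient $\F/\F'$ is a fixed coherent sheaf supported on a proper analytic subset of $Z$. The edge maps of the Leray spectral sequences give a commutative square
\[
\begin{array}{ccc}
H^q(Z,\F'\otimes L^p)&\longrightarrow&H^q(Z,g_*V\otimes L^p)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^q(Y,V\otimes g^*L^p\otimes\mathcal J)&\longrightarrow&H^q(Y,V\otimes g^*L^p).
\end{array}
\]
The right arrow is an isomorphism because $R^bg_*V=0$ for $b>0$. The lower left group vanishes for large $p$, so the upper arrow is then zero. Consequently the map $H^q(Z,\F'\otimes L^p)\to H^q(Z,\F\otimes L^p)$ is zero, and
\[
h^q(X,\F\otimes L^p)\le h^q\bigl(X,(\F/\F')\otimes L^p\bigr).
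\]
The induction hypothesis proves (1).

\step{3}{Find large cohomology in some degree at least $q$}
Now let $X$ be projective, with an ample line bundle $A$. Choose an irreducible $Z\subset S$ with
\[
\nu:=\nu(L|_Z)=e_q(L,S),\qquad\delta:=\dim Z-\nu\ge q .
\]
The Euler characteristic $\chi(X,\OO_Z\otimes L^p\otimes A^{-k})$ is a polynomial in $(p,k)$ with top homogeneous part $(pL-kA)^{\dim Z}\cdot Z/(\dim Z)!$. By \eqref{eq:two}, it has degree at most $\nu$ in $p$. The coefficient of $p^\nu$ is
\[
(-k)^\delta\,\frac{L^\nu\cdot A^\delta\cdot Z}{\nu!\,\delta!}+O(k^{\delta-1}).
\]
Here $L^\nu\cdot A^\delta\cdot Z>0$, because $A$ pulls back to a nef and big line bundle on a resolution of $Z$. By \eqref{eq:two} again, the cohomology in degrees less than $\delta$ contributes at most $Cp^\nu k^{\delta-1}$, with $C$ independent of $k$. Fix $k$ large and put $\F_0=\OO_Z\otimes A^{-k}$. Then
\begin{equation}\label{eq:large}
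\sum_{j\ge\delta}h^j(X,\F_0\otimes L^p)\ge c\,p^\nu
\end{equation}
for all large $p$.

\step{4}{Shift the degree}
Given $\F_s$, Fujita's vanishing theorem \cite[Theorem~1.4.35]{Laz04} provides a very ample power $A^l$ such that $H^j(X,\F_s\otimes A^l\otimes L^p)=0$ for all $j>0$ and $p\ge0$. A general section of $A^l$ gives an exact sequence
\[
0\longrightarrow\F_s\longrightarrow\F_s\otimes A^l\longrightarrow\F_{s+1}\longrightarrow0 .
\]
Thus $h^j(X,\F_s\otimes L^p)\le h^{j-1}(X,\F_{s+1}\otimes L^p)$ for $j\ge1$. It follows that
\[
h^j(X,\F_0\otimes L^p)\le h^q(X,\F_{j-q}\otimes L^p)\qquad(j\ge q).
\]
All these sheaves are supported in $Z$. By \eqref{eq:large}, the sheaf $\F=\bigoplus_{s=0}^n\F_s$ satisfies (2).
\end{proof}

\begin{example}[A line bundle that is not semiample]
Let $M$ be Mumford's line bundle on a ruled surface $\Sigma$. It has positive degree on every curve, and $M^2=0$ \cite[\S1.5]{Laz04}. Choose an ample $A$ on $\Sigma$. Let $\pi:X=\mathbb P(M\oplus A)\to\Sigma$ be the bundle of one-dimensional quotients, and put $L=\OO_X(1)$. This line bundle is nef, and it restricts to $M$ on the section $\Sigma_0$ given by the quotient $M$. In particular it is not semiample.

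The class $2L-\Sigma_0=L+\pi^*A$ is ample, so $L$ is big on every subvariety not contained in $\Sigma_0$. Hence $\Sigma_0$ is the only subvariety $V$ with $\nu(L|_V)<\dim V$, and $\nu(L|_{\Sigma_0})=1$. By Theorem~\ref{thm:C}, $h^1(X,\F\otimes L^p)=O(p)$ for every coherent $\F$, this order is attained, and the groups in degrees two and three vanish for large $p$. The estimate \eqref{eq:fujita} gives only $O(p^2)$, $O(p)$ and $O(1)$ in these three degrees.
\end{example}

\end{document}
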